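\documentclass[leqno,12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb F}

\title[Permutation polynomials from power maps]{A direct proof of Zieve's theorems on permutation polynomials from R\'edei functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Zieve's criteria for two families of polynomials to permute $\F_{Q^2}$. Up to $\F_Q$-linear bijections and a factor with values in $\F_Q$, each polynomial is the $n$-th power map of $\F_{Q^2}$ or of $\F_Q\times\F_Q$, and one elementary lemma settles both cases. The same lemma yields the more general criteria of Ding and Zieve.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{permutation polynomials} of a finite field are the polynomials that act bijectively on it. Over $\F_{Q^2}$, many of the known examples have the shape $x^rh(x^{Q-1})$. These are usually studied through the map they induce on the group $\mu_{Q+1}$ of $(Q+1)$-th roots of unity. By arranging for that map to be a R\'edei function, Zieve obtained the two results below \cite[Thms.~1.1 and 1.2]{Z}, from which he deduced two conjectures of Tu, Zeng, Hu and Li. Our purpose is to give a simpler proof of both results. Throughout, $Q$ is a prime power, and $n\ge 1$ and $k\ge 0$ are integers.

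\begin{thm}[Zieve] \label{first}
Suppose that $\beta,\gamma\in\F_{Q^2}$, with $\beta^{Q+1}=1\ne\gamma^{Q+1}$. The polynomial
\[
f(x):=x^{n+k(Q+1)}\left((\gamma x^{Q-1}-\beta)^n-\gamma(x^{Q-1}-\gamma^Q\beta)^n\right)
\]
is bijective on\/ $\F_{Q^2}$ exactly when $\gcd(n+2k,Q-1)=\gcd(n,Q+1)=1$.
\end{thm}

\begin{thm}[Zieve] \label{second}
Suppose that $\beta\in\F_{Q^2}$ and $\delta\in\F_{Q^2}\setminus\F_Q$, with $\beta^{Q+1}=1$. The polynomial
\[
f(x):=x^{n+k(Q+1)}\left((\delta x^{Q-1}-\beta\delta^Q)^n-\delta(x^{Q-1}-\beta)^n\right)
\]
is bijective on\/ $\F_{Q^2}$ exactly when $\gcd(n(n+2k),Q-1)=1$.
\end{thm}

With $f(x)=x^rh(x^{Q-1})$, each proof in \cite{Z} has four steps. One reduces to the action of $x^rh(x)^{Q-1}$ on $\mu_{Q+1}$, shows that $h$ does not vanish there, rewrites the action in terms of $\ell^{-1}\circ x^n\circ\ell$ for a degree-one rational function $\ell$, and determines $\ell(\mu_{Q+1})$. The simplest earlier proof known to us is that of Ding and Zieve \cite{DZ}, who allow more general coefficients. They keep these four steps, carry out the second by comparing degrees, and draw on seven preliminary lemmas.

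We instead decompose $f$ itself, as
\[
f(x)=M\bigl(x^{k(Q+1)}L(x)^n\bigr).
\]
Here $L$ and $M$ are $\F_Q$-linear bijections that can be read off from the formula for $f$, and the $n$-th power is taken in $\F_{Q^2}$ or in $\F_Q\times\F_Q$. Under the gcd conditions, a suitable power of $x^{k(Q+1)}L(x)^n$ is a scalar multiple of $L(x)$, and injectivity follows almost at once. Thus no rational functions occur, no roots of $h$ have to be excluded, and the two theorems are cases of a single lemma.

Several ingredients have appeared before. Linear equivalence with a power map on $\F_{Q^2}$ or $\F_Q\times\F_Q$ occurs in Ding and Zieve's work on quadrinomials \cite{DZquad}. Closest to our argument is that of Ding \cite[Thm.~1.14 and Rem.~1.15]{D}. For certain pentanomials, in which $n$ is a sum of three powers of the characteristic, he gives the above decomposition when $k=0$ and notes that it reproves the permutation criterion in that case. Our maps $L$ are homogeneous versions of Zieve's functions $\ell$. The scaling identity \eqref{scale} is the one behind the usual reduction to roots of unity \cite[Lemma~2.1]{Zlem}; see also \cite{LW} for constructions of homogeneous permutations from linear coordinates. What we add is Lemma~\ref{power}, which lets the linear approach handle all $n$ and $k$ in both families. The case $k=0$ would not suffice: for $Q=4$ and $n=3$, the polynomial in Theorem~\ref{first} is bijective when $k=1$ but not when $k=0$.

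Section~2 contains the lemma and the proof of Theorem~\ref{first}, and Section~3 contains the proof of Theorem~\ref{second}. In Section~4, which is not needed for these proofs, we check that the lemma also gives the results of \cite{DZ}.

\section{Proof of Theorem~\ref{first}}

We take three standard facts for granted. The group $\F_{Q^2}^*$ is cyclic. The map $x\mapsto x^Q$ is an automorphism of $\F_{Q^2}$ of order two with fixed field $\F_Q$, so that $x^{Q+1}$ and $x+x^Q$ lie in $\F_Q$. Finally, the $n$-th power map of a finite abelian group is bijective exactly when $n$ is coprime to the order of the group.

In the ring $\F_Q\times\F_Q$ the operations are coordinatewise, and we identify $\F_Q$ with the diagonal.

\begin{lemma} \label{power}
Let $R$ be\/ $\F_{Q^2}$ or\/ $\F_Q\times\F_Q$, and let $s$ be the order of $R^*/\F_Q^*$, namely $Q+1$ or $Q-1$ respectively. For any\/ $\F_Q$-linear bijection $L\colon\F_{Q^2}\to R$, the map
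\[
g\colon\F_{Q^2}\to R,\qquad g(x):=x^{k(Q+1)}L(x)^n,
\]
is bijective if and only if $\gcd(n+2k,Q-1)=\gcd(n,s)=1$.
\end{lemma}

\begin{proof}
For $x\ne0$ the factor $x^{k(Q+1)}$ lies in $\F_Q^*$, so $g$ vanishes only at $0$. Also
\begin{equation} \label{scale}
g(tx)=t^{n+2k}g(x)\qquad\text{for } t\in\F_Q^*.
\end{equation}

Suppose that $g$ is bijective. By \eqref{scale} with $x=1$, the map $t\mapsto t^{n+2k}$ is injective on $\F_Q^*$. Every unit of $R$ is a value of $g$, hence a scalar times the $n$-th power of a unit, so the $n$-th power map of $R^*/\F_Q^*$ is surjective. This gives the two gcd conditions.

Conversely, assume these conditions and choose $m>0$ with $nm\equiv1\pmod s$. Every $z\in R$ satisfies $z^{s+1}\in\F_Q^*\,z$, since $z^{Q+1}\in\F_Q^*$ for $z\in\F_{Q^2}^*$ and $z^Q=z$ for $z\in\F_Q\times\F_Q$. Iterating gives $z^{nm}\in\F_Q^*\,z$, and therefore
\[
g(x)^m\in\F_Q^*\,L(x)\qquad\text{for all } x\in\F_{Q^2}.
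\]
So if $g(x)=g(y)\ne0$, then $L(y)=tL(x)$ for some $t\in\F_Q^*$, that is, $y=tx$. Now \eqref{scale} gives $t^{n+2k}=1$, whence $t=1$. Thus $g$ is injective, and it is bijective because $|R|=Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Define $\F_Q$-linear maps from $\F_{Q^2}$ to itself by
\[
L(x):=\gamma x^Q-\beta x\qquad\text{and}\qquad M(x):=x-\gamma(-\beta)^nx^Q.
\]
Both are bijective: if $\gamma x^Q=\beta x$ or $x=\gamma(-\beta)^nx^Q$ with $x\ne0$, then taking $(Q+1)$-th powers gives $\gamma^{Q+1}=1$. For $x\in\F_{Q^2}$ we have $x^Q-\gamma^Q\beta x=-\beta L(x)^Q$, so
\[
f(x)=x^{k(Q+1)}\left(L(x)^n-\gamma\bigl(-\beta L(x)^Q\bigr)^n\right)=M\bigl(x^{k(Q+1)}L(x)^n\bigr).
\]
Now apply Lemma~\ref{power} with $R=\F_{Q^2}$.
\end{proof}

\section{Proof of Theorem~\ref{second}}

In Theorem~\ref{first}, the two linear expressions raised to the $n$-th power were conjugate up to a constant factor. This time they both lie in $\F_Q$ up to a constant factor.

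\begin{proof}[Proof of Theorem~\ref{second}]
Since $(-\beta)^{Q+1}=1$, we can write $-\beta=\epsilon^{Q-1}$ with $\epsilon\in\F_{Q^2}^*$. For $x\in\F_{Q^2}$ put
\[
L(x):=\bigl(\epsilon(\delta x^Q-\beta\delta^Qx),\ \epsilon(x^Q-\beta x)\bigr).
\]
The two coordinates have the form $w+w^Q$, with $w=\epsilon\delta x^Q$ and $w=\epsilon x^Q$, so $L$ is an $\F_Q$-linear map to $\F_Q\times\F_Q$. Define $M\colon\F_Q\times\F_Q\to\F_{Q^2}$ by $M(y,z):=\epsilon^{-n}(y-\delta z)$. Then
\[
M(L(x))=\epsilon^{1-n}\beta(\delta-\delta^Q)x
\qquad\text{and}\qquad
f(x)=M\bigl(x^{k(Q+1)}L(x)^n\bigr).
\]
As $\delta\ne\delta^Q$, the first identity shows that $L$ and $M$, which are maps between sets of size $Q^2$, are bijective. Now apply Lemma~\ref{power} with $R=\F_Q\times\F_Q$.
\end{proof}

\section{The main results of \cite{DZ}}

The following statement combines Theorems~1.1 and 1.2 of \cite{DZ}. To prove it we need only change the coefficients of $L$ and $M$.

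\begin{thm}[Ding--Zieve] \label{general}
Let $a,b,u,v\in\F_{Q^2}^*$, let $r>0$ be an integer congruent to $n$ modulo $Q+1$, and put
\[
f(x):=x^r\left(a(x^{Q-1}+u)^n+b(x^{Q-1}+v)^n\right).
\]
\begin{enumerate}
\item If $v\notin\mu_{Q+1}$ and $u=v^{-Q}$, then $f$ is bijective on\/ $\F_{Q^2}$ exactly when $bv^n/a\notin\mu_{Q+1}$ and $\gcd(r,Q-1)=\gcd(n,Q+1)=1$.
\item If $u,v\in\mu_{Q+1}$ and $u\ne v$, then $f$ is bijective on\/ $\F_{Q^2}$ exactly when $(b/a)^{Q-1}\ne(v/u)^n$ and $\gcd(rn,Q-1)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Increasing $r$ by $Q^2-1$ affects neither the function $f$ nor the stated conditions. So we may take $r=n+k(Q+1)$ with $k\ge0$, and then $r\equiv n+2k\pmod{Q-1}$. In each case we write $f=M\circ g$, with $g$ as in Lemma~\ref{power} and $M$ linear over $\F_Q$. Then $f$ is bijective if and only if both $M$ and $g$ are, and the lemma supplies the gcd conditions.

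In case (1), take $R=\F_{Q^2}$ and $L(x):=x^Q+ux$, which is bijective because $u^{Q+1}\ne1$. Since $x^Q+vx=vL(x)^Q$, we have $f=M\circ g$ for $M(z):=az+bv^nz^Q$. This map has a nonzero root precisely when $-a/(bv^n)$ is a $(Q-1)$-th power in $\F_{Q^2}^*$, that is, when $bv^n/a\in\mu_{Q+1}$.

In case (2), write $u=\epsilon^{Q-1}$ and $v=\eta^{Q-1}$ with $\epsilon,\eta\in\F_{Q^2}^*$. Take $R=\F_Q\times\F_Q$ and
\[
L(x):=\bigl(\epsilon x^Q+\epsilon^Qx,\ \eta x^Q+\eta^Qx\bigr)=\bigl(\epsilon(x^Q+ux),\ \eta(x^Q+vx)\bigr),
\]
which is bijective because $u\ne v$. Then $f=M\circ g$ for $M(y,z):=a\epsilon^{-n}y+b\eta^{-n}z$. This map is bijective precisely when $(b/a)(\epsilon/\eta)^n\notin\F_Q$, that is, when $(b/a)^{Q-1}\ne(v/u)^n$.
\end{proof}

\end{document}
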